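\documentclass[a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\VE}{\mathrm{VE}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\mathrm f}
\DeclareMathOperator{\End}{End}

\title{Integrability of potentials of degree $|k|\geq3$.\\
The complete table of second order obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duval and Maciejewski reduced the virtual Abelianity of the second variational equation $\VE_2$ of a homogeneous potential to Ostrowski relations, which have to be tested anew for each set of eigenvalues of the Hessian. They assumed a diagonalisable Hessian and a single family of the Morales--Ramis table. We solve the problem in closed form for every degree $|k|\geq3$, in any dimension, with no assumption on the Hessian: $\VE_2$ is virtually Abelian iff $\VE_1$ is and the third derivatives at the Darboux point satisfy an explicit list of linear conditions. We also settle the degree $k=1$ for diagonalisable Hessians.
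\end{abstract}

\section{Presentation}

This paper takes up a problem left open by Duval and Maciejewski in \cite{DM}. Consider the Hamiltonian system $\ddot q=-V'(q)$, where $V$ is homogeneous of integer degree $k$. A Darboux point, that is a vector $d\neq0$ with $V'(d)=d$, carries a straight line solution. If the system is meromorphically integrable, then by \cite{MRS} every variational equation along this solution is \emph{virtually Abelian}: the identity component of its differential Galois group is Abelian. For $\VE_1$ this condition is completely understood. It restricts the eigenvalues \cite{MR} and the Jordan blocks \cite{DMJ} of the Hessian $V''(d)$.

For $\VE_2$, Combot \cite{C} found the complete answer when $k=-1$ and the Hessian is diagonalisable. The degrees $k=\pm2$ are studied in \cite{DM2}. For $|k|\geq3$, the closest work is \cite{DM}. Its main theorems concern a diagonalisable Hessian and three eigenvalues whose Galois groups have identity component $G_a$. They turn the question into a sequence of tests on Abelian integrals. The outcome of many of these tests was only explored by computer. The case where all three groups are finite is also settled there, but mixed triples and Jordan blocks are not treated.

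Our main result, Theorem~\ref{th:main}, decides all cases with $|k|\geq3$. For a diagonalisable Hessian it becomes Table~\ref{tab:diag}, which lists the triples of eigenspaces on which $V'''(d)$ may be non-zero. Its entries are parity conditions and inequalities, mostly triangle inequalities, with sporadic lines for $|k|=3,4$. The table proves the conclusions of the experiments of \cite{DM} in fourteen of their sixteen cases, and corrects the other two.

The proof rests on one observation. The monodromy of $\VE_2$ factors through $\Z/2*\Z/|k|$, and for this group all the integrals attached to a triple of eigenvalues are governed by a single $4\times4$ determinant. We find its zeros exactly: they are those of a product of eight inverse Gamma functions. Such products are familiar from integrals of three Gegenbauer functions, in the work of Dougall \cite{D}, of Askey, Koornwinder and Rahman \cite{AKR}, and of Bros et al.\ \cite{B}. Recurrences in the degree were used for such integrals by Hylleraas \cite{H}, and in the present context by Combot \cite{C}. We prove the identities that we need directly.

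Sections 2 and 3 translate the problem into one about periods, and Section 4 studies the determinant. Section 5 states and proves the main theorem, and Section 6 puts it in a form ready for use. Section 7 treats $k=1$. We do not treat Jordan blocks for $k=\pm1$, nor the degrees $0,\pm2$. Until Section 7, we assume $|k|\geq3$.

\section{From $\VE_1$ to $\VE_2$ in the Yoshida variable}

\subsection{The integrals which generate $\VE_2$}

Put $A=V''(d)$ and $T=V'''(d)$. Along the solution $\varphi(t)d$ with $\dot\varphi^2=\frac2k(1-\varphi^k)$, the first two variational equations are
\[
\ddot x=-\varphi^{k-2}Ax,\qquad \ddot X=-\varphi^{k-2}AX-\varphi^{k-3}T(x,x,\cdot).
\]
If $u$ solves $\VE_1$, the derivative of $\dot X\cdot u-X\cdot\dot u$ is $-\varphi^{k-3}T(x,x,u)$. Hence the Picard--Vessiot field of $\VE_2$ is generated over that of $\VE_1$ by the integrals
\begin{equation}\label{eq:int}
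\int\varphi^{k-3}T(x,y,u)\,dt,\qquad x,y,u\text{ solutions of }\VE_1 .
\end{equation}
We use Yoshida's variable $z=\varphi^k$, together with
\[
s=\sqrt{1-z},\qquad D=z\frac d{ds},\qquad \e=\frac1k,\qquad \mu=\frac12-\e,\qquad \nu=\frac12+\e .
\]
Then $\varphi^{k-3}dt$ is a constant multiple of $\omega=z^{-2\e}ds$, and $\ddot x=-\lambda\varphi^{k-2}x$ becomes the Gegenbauer equation
\begin{equation}\label{eq:geg}
\frac d{ds}\bigl(z^{-\e}Dx\bigr)=-\Lambda z^{-\e}x,\qquad \Lambda=\frac{2\lambda}k=\tau^2-\mu^2 .
\end{equation}
In the variable $z$ it is hypergeometric, with exponents $\{0,\e\}$, $\{0,\frac12\}$ and $\{\frac{\mu\pm\tau}2\}$ at $0$, $1$ and $\infty$. Its solution space $W(\tau)$ has a basis
\[
S=1+O(z),\qquad P=z^\e(1+O(z)),
\]
which is entire in $\tau$.

Let $\rho$ and $\iota$ be the loops around $z=0$ and $z=1$, so that $\iota$ changes $s$ into $-s$. Multiply $\omega$ by three basis solutions, $j$ of which are $P$. Near $z=0$ the result is $z^{(j-2)\e}$ times a holomorphic form. It is integrable, and its primitive has no logarithm. So the monodromy of $\VE_2$ factors through
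\[
\cM=\langle\iota,\rho\mid\iota^2=\rho^{|k|}=1\rangle .
\]
All singularities are regular, so the Galois group over $\C(z)$ is the Zariski closure of the monodromy. Algebraic extensions of the ground field do not change its identity component.

With $\zeta=e^{2\pi i/k}$, we write $[\pm,j]$ for the character $\iota\mapsto\pm1$, $\rho\mapsto\zeta^j$. Thus $\C\omega=[-,-2]$ and $\det W(\tau)=[-,1]$. The module $W(\tau)$ is reducible iff $\tau\in\pm\mu+\Z$. The classical ladder operators
\begin{equation}\label{eq:ladder}
x^\pm=(\mu\pm\tau)sx-Dx\in W(\tau\pm1),\qquad (x^+)^-=-(\tau+\mu)(\tau+1-\mu)x,
\end{equation}
commute with $\rho$ and anticommute with $\iota$.

\subsection{The Morales--Ramis table}

Let $\|\tau\|$ be the distance from $\tau$ to $\Z$. By \cite{MR,DMJ}, if $\VE_1$ is virtually Abelian, then:
\begin{itemize}
\item every eigenvalue of $A$ belongs to Table~\ref{tab:MR};
\item the Jordan blocks of $A$ have size at most two, and size two occurs only for finite eigenvalues.
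\end{itemize}
The converse follows from Lemma~\ref{lem:mono} below. We assume these conditions from now on.

\begin{table}[ht]\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|}\hline
Type & Eigenvalue\\\hline
positive $(+)$ & $\lambda=p+\frac k2p(p-1)$, \ $\tau=p-\mu$, \ $p\in\Z$, \ $p\geq1$\\\hline
negative $(-)$ & $\lambda=p+\frac k2p(p-1)$, \ $\tau=p-\mu$, \ $p\in\Z$, \ $p\leq0$\\\hline
finite $(\f)$ & $\|\tau\|=\frac12$ (any $k$); \ $\frac13$ ($|k|\leq5$); \ $\frac14,\frac15$ ($|k|=3$); \ $\frac25$ ($|k|=3,5$)\\\hline
\end{tabular}
\caption{The first order table for $|k|\geq3$.}\label{tab:MR}
\end{table}

Positive and negative eigenvalues are called \emph{Jacobi} eigenvalues. For them the identity component of the Galois group of \eqref{eq:geg} is $G_a$. For a finite eigenvalue, $W(\tau)$ is irreducible and its monodromy is finite. The projective group is dihedral if $\|\tau\|=\frac12$, and otherwise \emph{polyhedral}, that is $A_4$, $S_4$ or $A_5$. It is $A_4$ iff $|k|=3$ and $\|\tau\|=\frac13$.

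We group the eigenvalues into \emph{classes}: the positive ones, the negative ones, and the finite ones with given $\|\tau\|$. In a finite class we take the square roots $\tau$ congruent modulo $\Z$.

Let $E$ be the generalised eigenspace of $\lambda$, and put $\delta=(A-\lambda)/(k\tau)$ on $E$. For a finite eigenvalue, let $\cW=W(\tau+\delta)$ be the solution space over the ring $\C[\delta]/(\delta^2)$. For a Jacobi eigenvalue, $\delta=0$ and $\cW=W(\tau)$. In both cases the solutions of $\VE_1$ with values in $E$ form $\cW\otimes_{\C[\delta]}E$.

\subsection{The monodromy of $\VE_1$}

Let $X_+$ and $X_-$ be the endomorphisms $S\mapsto P\mapsto0$ and $P\mapsto S\mapsto0$. A \emph{constituent} of a module is a composition factor.

\begin{lemma}\label{lem:mono}
Let $G$ be the Zariski closure of $\cM$ acting on $\omega$ and on finitely many modules $\cW$. Then $G^\circ$ is a vector group. Its Lie algebra $\g$ is a direct sum of pairwise non-isomorphic irreducible modules, one for each class present, each acting only on its own class.
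\begin{enumerate}
\item For a Jacobi eigenvalue, the constituents of $W$ are $[(-1)^p,0]$ and $[(-1)^{p-1},1]$, corresponding to $S$ and $P$. The summand $\g_\pm\simeq[-,\pm1]$ acts on each $W$ of type $\pm$ by a non-zero multiple of $X_\pm$.
\item For a finite class the summand is a self-dual module $\g_\tau\subset\sll(W)$, and $X\in\g_\tau$ acts as $\delta X$. It is $\sll(W)$ in the polyhedral case. In the dihedral case it is $\langle X_+,X_-\rangle$, and $\iota$ exchanges the lines $\C S$ and $\C P$. It contains a non-zero vector fixed by $\rho\iota$.
\item Within a class, $W(\tau+h+\delta)\simeq[-,0]^h\otimes W(\tau+\delta)$. For finite eigenvalues in different classes, $W\otimes W'$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
The isomorphisms in (3) are given by \eqref{eq:ladder}. For $p\leq0$, the solution $S$ is a multiple of the Gegenbauer polynomial $C^\mu_{-p}(s)$. For $p\geq1$, the solution $P$ is a multiple of $z^\e C^\nu_{p-1}(s)$. This gives (1).

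For a finite eigenvalue, the kernel of the action on $W$ acts on $\cW$ by matrices $1+\delta X$ with $X\in\sll(W)$. The eigenvalues of $\rho\iota$ have ratio $e^{2\pi i(\tau+\delta)}$. So a power of $\rho\iota$ gives a non-zero $X$, fixed by $\rho\iota$. In the polyhedral case $\sll(W)$ is irreducible. In the dihedral case $\sll(W)=[-,0]\oplus\langle X_+,X_-\rangle$, and the first summand does not occur because $H^1(\cM,[-,0])=0$, by \eqref{eq:dim} below.

For distinct finite classes, $\sll(W)$ and $\sll(W')$ have no common constituent: compare the dimensions and the eigenvalues $e^{\pm2\pi i\tau}$ of $\rho\iota$. Hence $W\otimes W'$ is irreducible. Finally, $\g$ is a submodule of a direct sum of pairwise non-isomorphic irreducible modules, and it projects onto each of them. So it is the whole sum.
\end{proof}

\section{Second level integrals, cycles and periods}

\subsection{Cycles}

For a finite dimensional $\cM$-module $N$, put
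\[
Z(N)=(\iota-1)N\cap(\rho-1)N .
\]
By the Mayer--Vietoris sequence of a free product, $Z(N)=H_1(\cM,N)$ and
\begin{equation}\label{eq:dim}
\dim Z(N)=\dim N-\dim N^\iota-\dim N^\rho+\dim N_\cM ,
\end{equation}
where $N_\cM$ is the space of coinvariants. The functor $Z$ is left exact, and it is exact on modules with no trivial constituent. We call an irreducible module $L$ \emph{active} if $Z(L)\neq0$. The modules $\g_\pm^*$ and $\g_\tau$ are active.

Extensions $0\to\C\to\hat N\to N\to0$ are classified by $H^1(\cM,N^*)=Z(N)^*$. A cycle has a unique lift to $(\iota-1)\hat N$ and a unique lift to $(\rho-1)\hat N$, and the class takes on it the difference of these lifts.

\subsection{Abelian classes and obstructed cycles}

Let $N$ be a module over a group $G$ as in Lemma~\ref{lem:mono}, or over a quotient of such a group. We call a class in $Z(N)^*$ \emph{Abelian} if the Zariski closure of $\cM$ on $\hat N$ is virtually Abelian. These classes form a vector space, since a Baer sum is a subquotient of a direct sum. Let $O(N)\subset Z(N)$ be its annihilator.

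The first point below is a cohomological form of the closed form criterion of \cite[Theorem 3.1]{DM2}.

\begin{lemma}\label{lem:ab}
\begin{enumerate}
\item A class is Abelian iff it is the sum of a class from $H^1(G,N^*)$ and a class pulled back from $N/\g N$. In particular $O(N)\subset Z(\g N)$.
\item A morphism $N\to N''$ maps $O(N)$ into $O(N'')$. If the morphism is onto, so is this map.
\item If a submodule $N'\subset\g N$ has no constituent in common with $\g^*$, then $Z(N')\subset O(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Classes of both kinds are clearly Abelian. Conversely, take an Abelian class, and let $\hat G$ be the closure of $\cM$ in $G\times\mathrm{GL}(\hat N)$. The kernel $\mathfrak n$ of $\hat G\to G$ is a subspace of $N^*$. Since $\hat G^\circ$ is a vector group, $\g$ kills $\mathfrak n$. A Levi subgroup of $\hat G$ is finite, so it preserves a complement of $\mathfrak n$ in $\hat G^\circ$. Thus $\hat G=\mathfrak n\rtimes G$. The cocycle of the extension is then the sum of a cocycle of $G$ and a cocycle with values in $\mathfrak n\subset(N/\g N)^*$.

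(2) The pull-back of an Abelian class is Abelian. If $N\to N''$ is onto, the converse holds too, because $\hat N''$ is a quotient of $\hat N$.

(3) For irreducible $L$ we have $H^1(G,L^*)=\mathrm{Hom}_G(\g,L^*)$. Hence $H^1(G,N'^*)=0$, and classes of both kinds vanish on $Z(N')$.
\end{proof}

\subsection{The ideal attached to a triple}

Fix eigenvalues $\lambda_1,\lambda_2,\lambda_3$, not necessarily distinct, with the Jacobi ones listed first. Let $R$ be the algebra generated by $\delta_1,\delta_2,\delta_3$, with $\delta_i=0$ for a Jacobi eigenvalue and $\delta_i^2=0$ for a finite one. Let $\m$ be its maximal ideal. The algebra $R$ acts on $E_1\otimes E_2\otimes E_3$. Put
\[
N=\C\omega\otimes\cW_1\otimes\cW_2\otimes\cW_3,\qquad N_0=N/\m N .
\]
Multiplying out a tensor $\xi\in N$ gives an $R$-valued form, with \emph{period}
\[
v(\xi)=\int_{s=0}^{s=1}\xi\in R .
\]
The module $(\iota-1)N$ consists of the tensors whose factor in $\cW_1\otimes\cW_2\otimes\cW_3$ is even in $s$. It is free of rank four. Let
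\[
\pi:(\iota-1)N\to R^3
\]
give the coordinates on $S_1P_2P_3$, $P_1S_2P_3$ and $P_1P_2S_3$. Then $\ker\pi=Z(N)$ and $\operatorname{coker}\pi=N_\cM$. By Lemma~\ref{lem:ab}(2), $O(N)$ is an $R$-module. So
\[
\cJ=v(O(N))
\]
is an ideal of $R$, which depends only on $k$ and on the three eigenvalues.

\begin{proposition}\label{prop:J}
$\VE_2$ is virtually Abelian iff $\VE_1$ is and, for every triple of eigenvalues, $T$ vanishes on $\cJ\cdot(E_1\otimes E_2\otimes E_3)$.
\end{proposition}

\begin{proof}
For $w\in E_1\otimes E_2\otimes E_3$, let $\phi_w$ be the linear form $r\mapsto T(rw)$ on $R$. The integrals \eqref{eq:int} are spanned by the primitives of the forms $\phi_w(\xi)$, $\xi\in N$. The pairs made of $\xi$ and such a primitive form an extension $\hat N$. The two lifts of a cycle are the primitives vanishing at $s=0$ and at $s=1$. So, up to sign, the class of $\hat N$ is $\phi_w\circ v$. It is Abelian iff $\phi_w(\cJ)=0$. Finally, a compositum of Picard--Vessiot extensions is virtually Abelian iff each of them is.
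\end{proof}

\section{Ingredients and tools}

In the first three subsections $\tau=(\tau_1,\tau_2,\tau_3)\in\C^3$ is arbitrary, and $N=\C\omega\otimes W(\tau_1)\otimes W(\tau_2)\otimes W(\tau_3)$. For $\sigma\in\{\pm1\}^3$ put
\[
e_\sigma=\tfrac12(\nu-\sigma\cdot\tau),\qquad \Sigma=\{\sigma: e_\sigma\text{ is a positive integer}\}.
\]
We say that $\sigma$ is \emph{resonant} if $e_\sigma\in\Z$.

If no $\tau_i$ is an integer, the local solutions at infinity give a basis $Q_\sigma$ of $N$ made of eigenvectors of $\rho\iota$. The form $Q_\sigma$ is a non-zero multiple of $z^{-e_\sigma}(1+O(1/z))\,dz/z$. So it is fixed by $\rho\iota$ iff $\sigma$ is resonant. Every $\xi$ fixed by $\rho\iota$ gives a cycle
\[
\partial\xi=(\iota-1)\xi=(\rho^{-1}-1)\xi .
\]
The kernel of $\partial$ is $N^\cM$. For any extension, the class takes on $\partial\xi$ the value $\pm(\rho\iota-1)\hat\xi$, where $\hat\xi$ lifts $\xi$. In particular $v(\partial\xi)$ is $\pm2\pi i$ times the residue of $\xi$ at infinity.

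\subsection{A contiguity relation}

Put $\Pi(X)=\prod(X\pm\tau_1\pm\tau_2)$, the product being over the four choices of signs. Let the ladder operators act on the third factor of $N$.

\begin{lemma}\label{lem:shift}
If $\xi\in Z(N)$ and $\tau_3+1\neq\mu$, then
\[
\Pi(\tau_3+2-\nu)\,v(\xi^{++})=(\tau_3+\mu)(\tau_3+\mu+1)\,\Pi(\tau_3+\nu)\,v(\xi).
\]
\end{lemma}

\begin{proof}
Put $\theta=\tau_3+1$ and $\psi=\xi^+$. Let $\Lambda_1,\Lambda_2,\Lambda_3$ correspond to $\tau_1,\tau_2,\theta$. Write $\psi$ as a sum of terms $\omega\otimes x\otimes y\otimes u$. Let $J,H_1,H_2,H_3$ be the integrals from $0$ to $1$ of the corresponding sums of
\[
s\,xyu\,\omega,\qquad (Dx)yu\,\omega,\qquad x(Dy)u\,\omega,\qquad xy(Du)\,\omega .
\]
By \eqref{eq:geg},
\begin{align*}
d(z^{1-2\e}xyu)&=\bigl(D(xyu)-4\mu s\,xyu\bigr)\omega,\\
d\bigl(z^{-2\e}(Dx)(Dy)u\bigr)&=\bigl(z^{-1}(Dx)(Dy)(Du)-\Lambda_1x(Dy)u-\Lambda_2(Dx)yu\bigr)\omega .
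\end{align*}
We integrate the first identity, and the differences between the second one and its permutations. There is no boundary term at $s=0$, because the functions on the left are odd. There is none at $s=1$ either, because they have no $\rho$-invariant part and their differentials are integrable. We get
\[
H_1+H_2+H_3=4\mu J,\qquad
\Lambda_1H_2+\Lambda_2H_1=\Lambda_1H_3+\Lambda_3H_1=\Lambda_2H_3+\Lambda_3H_2 .
\]
The last two equations can be written
\begin{gather*}
\Lambda_3(H_1-H_2)=(\Lambda_2-\Lambda_1)H_3,\\
(\Lambda_1+\Lambda_2-\Lambda_3)(H_1+H_2)+(\Lambda_2-\Lambda_1)(H_1-H_2)=(\Lambda_1+\Lambda_2)H_3 .
\end{gather*}
Eliminating $H_1$ and $H_2$ gives $\Theta H_3=\Lambda_3BJ$, where
\[
B=4\mu(\Lambda_1+\Lambda_2-\Lambda_3),\qquad
\Theta=2\Lambda_3(\Lambda_1+\Lambda_2)-\Lambda_3^2-(\Lambda_1-\Lambda_2)^2 .
\]
Expansion shows that $\Pi(\theta\mp\mu)=(\pm\theta-\mu)B-\Theta$. Also $v(\psi^\pm)=(\mu\pm\theta)J-H_3$. Therefore
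\[
(\mu-\theta)\Pi(\theta+\mu)v(\psi^+)-(\mu+\theta)\Pi(\theta-\mu)v(\psi^-)=2\theta(\Lambda_3BJ-\Theta H_3)=0 .
\]
It remains to substitute $\psi^-=(\tau_3+\mu)(\mu-\theta)\xi$ and to divide by $\mu-\theta$.
\end{proof}

\subsection{The period determinant}

The even and odd solutions normalised at $s=0$ give a basis of $(\iota-1)N$ which is entire in $\tau$. Let $\cD(\tau)$ be the determinant of $(\pi,v):(\iota-1)N\to\C^4$ in this basis. It is an entire function. Expanding along the last row gives $\cD=v(\xi_0)$, where $\xi_0\in Z(N)$ is the vector of cofactors. If $N_\cM=0$, then $\xi_0$ spans $Z(N)$.

\begin{theorem}\label{th:det}
The function $\cD(\tau)\prod_\sigma\Gamma(1-e_\sigma)$ is entire and has no zero on $\C^3$.
\end{theorem}

\begin{proof}
Call this meromorphic function $U$.

\emph{Step 1: shifts.} If $\tau_3\notin\pm\mu+\Z$, the map $\xi\mapsto\xi^{++}$ is an isomorphism of $\cM$-modules. So $\xi_0(\tau)^{++}$ is $\xi_0(\tau_1,\tau_2,\tau_3+2)$ times a holomorphic unit. Under this shift, $\prod_\sigma\Gamma(1-e_\sigma)$ is multiplied by $\Pi(\tau_3+2-\nu)/\Pi(\tau_3+\nu)$. By Lemma~\ref{lem:shift}, $U$ is multiplied by a unit. Hence, for fixed $\sigma$, the order of $U$ is the same along all the hyperplanes $e_\sigma\in\Z$.

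\emph{Step 2: this order is zero.} At a general point of the hyperplane $e_\sigma=0$, the three modules $W(\tau_i)$ are irreducible and only $\sigma$ is resonant. An invariant linear form on $N$ is then a multiple of the coordinate on $Q_\sigma$. This coordinate is a pure tensor, so by irreducibility it is not invariant. Thus $N_\cM=0$. Moreover $Q_\sigma$ has a simple pole at infinity, so $v(\partial Q_\sigma)\neq0$. Hence $\cD\neq0$ at this point. It follows that $U$ is entire and does not vanish identically on any resonant hyperplane.

\emph{Step 3: non-resonant points.} Assume that no $\sigma$ is resonant, that $\tau_3\notin\Z\cup(\pm\mu+\Z)$, and that $\cD(\tau)=0$. There is then a non-zero $\xi\in Z(N)$ with $v(\xi)=0$. Let $\xi_j$, for $j\in\Z$, be its images under the powers of the raising operator, which is invertible. Lemma~\ref{lem:shift} gives $v(\xi_{2j})=0$ for all $j$.

For $u\in W(\theta)$ we have $2\theta su=u^+-u^-$ and $Du=(\mu+\theta)su-u^+$. Let $D_3$ denote $D$ acting on the third factor. Then the forms $s^{2m}\xi$ and $s^{2m+1}D_3\xi$, for $m\geq0$, are linear combinations of the forms $\xi_{2j}$. So their integrals over $(0,1)$ vanish. By the Weierstrass theorem, the forms $\xi$ and $D_3\xi$ vanish identically.

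Write $\xi=\omega\otimes(a\otimes P_3+b\otimes S_3)$. The Wronskian of $P_3,S_3$ is non-zero, so both $a$ and $b$ multiply out to the zero function. Since $\pi(\xi)=0$, the tensor $a$ is a combination of $P_1\otimes P_2$ and $S_1\otimes S_2$. These have different exponents, so $a=0$. Now $b\otimes S_3$ is even, so $S_3$ is an eigenvector of $\iota$ as well as of $\rho$. This contradicts the irreducibility of $W(\tau_3)$.

\emph{Step 4.} By symmetry, Step 3 applies to each index. So, off the resonant hyperplanes, the zeros of $U$ lie in a discrete set. The zero set of an entire function has pure codimension one. By Step 2, it is empty.
\end{proof}

\subsection{The cycles with zero period}

\begin{corollary}\label{cor:ker}
If no $\tau_i$ is an integer, the cycles $\partial Q_\sigma$, $\sigma\in\Sigma$, form a basis of the kernel of $v$ on $Z(N)$.
\end{corollary}

\begin{proof}
These cycles lie in the kernel, because $Q_\sigma$ has no pole at infinity. The dimension of the kernel is the corank of $(\pi,v)$. It is at most the order of vanishing of $\cD$, which is $|\Sigma|$.

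It remains to show that an $\cM$-invariant combination $\xi$ of these $Q_\sigma$ is zero. Apply $D$ to $b$ of the three factors of $\xi$ and multiply out, getting a form $F(s)\,ds$. By invariance $F$ is entire, and $F=O(s^{b-3})$ at infinity. So $F=0$ if $b\leq2$. If $b=3$, then $F$ is constant. Each term of $\xi$ has a factor $S$, and $DS=O(z)$, so $F(1)=0$. All eight functions $F$ therefore vanish. Since the Wronskians are non-zero, $\xi=0$.
\end{proof}

\subsection{The resonant triples}

We return to Table~\ref{tab:MR} and name three kinds of triples.
\begin{itemize}
\item A triple $(\pm,\f,\f)$ is \emph{linked} if the roots can be chosen so that $h=\tau_2-\tau_3$ is an integer with $h\equiv p_1-1\pmod 2$. We then choose them so. The number $|h|$ is well defined.
\item A triple $(\pm,\f,\f)$ is \emph{tetrahedral} if it is not linked, $|k|=3$ and $\|\tau_2\|=\|\tau_3\|=\frac13$. We then choose $\tau_2\equiv\tau_3\equiv-1/k\pmod\Z$.
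\item A triple $(\pm,\pm,\f)$ is \emph{dihedral} if $|k|=3$ and $\|\tau_3\|=\frac12$.
\end{itemize}
Note that a triple $(\pm,\f,\f)$ with $\|\tau_2\|=\|\tau_3\|=\frac12$ is always linked.

\begin{lemma}\label{lem:res}
Resonances occur only in the following cases.
\begin{enumerate}
\item Three Jacobi eigenvalues. If $p_1+p_2+p_3$ is odd, there are three resonances, with $2e_\sigma=1+p_l-p_i-p_j$ for $\{i,j,l\}=\{1,2,3\}$. If the sum is even and $|k|=4$, there is one, with $2e_\sigma=p_1+p_2+p_3-1+4/k$.
\item Dihedral triples, where $2e_\sigma$ is the even one of the integers $p_1+p_2-\frac12+\frac3k\pm\tau_3$.
\item Linked triples, with $\sigma=(+,\pm,\mp)$ and $2e_\sigma=1-p_1\mp h$. Tetrahedral triples, with $\sigma=(-,-,-)$ and $2e_\sigma=p_1+\frac2k+\tau_2+\tau_3$.
\item Three finite eigenvalues whose $\|\tau_i\|$ are, up to order, $(\frac13,\frac13,\frac12)$ or $(\frac14,\frac14,\frac13)$ with $|k|=3$, or $(\frac25,\frac25,\frac12)$ with $|k|=5$.
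\end{enumerate}
\end{lemma}

\begin{proof}
A Jacobi eigenvalue has $\tau=p-1+\nu$. So a resonance requires that, modulo $\Z$, the sum of the $\sigma_i\tau_i$ over the finite eigenvalues lie in
\[
\{0,\pm2\nu,4\nu\},\qquad\{\pm\nu,3\nu\},\qquad\{0,2\nu\},\qquad\{\nu\},
\]
for three, two, one or no Jacobi eigenvalues respectively. Comparing the $2$-, $3$- and $5$-primary parts with Table~\ref{tab:MR}, where $\|\tau\|=\frac12$ is the only finite value for $|k|\geq6$, leaves the listed values of $k$ and $\|\tau_i\|$. The parity conditions say that $2e_\sigma$ is even.
\end{proof}

\section{The criterion for the virtual Abelianity of $\VE_2$}

\subsection{Statement}

For a triple, let $\ell$ be the number of negative eigenvalues, and put
\[
\Delta=\prod_{\sigma\in\Sigma}(\sigma_1\delta_1+\sigma_2\delta_2+\sigma_3\delta_3)\in R .
\]
Thus $\Delta=1$ if $\Sigma$ is empty, and $\Delta\in\m$ otherwise.

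\begin{theorem}\label{th:main}
Let $V$ be homogeneous of integer degree $k$ with $|k|\geq3$, and let $V'(d)=d$. Then $\VE_2$ is virtually Abelian iff $\VE_1$ is and, for every triple of eigenvalues of $V''(d)$, the form $V'''(d)$ vanishes on $\cJ\cdot(E_1\otimes E_2\otimes E_3)$, where $\cJ$ is given by Table~\ref{tab:main}.
\end{theorem}

\begin{table}[ht]\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|l|}\hline
Line & Triple & $\cJ$\\\hline
1 & three Jacobi, $p_1+p_2+p_3$ odd & $0$ if $|\Sigma|=1,2,2,3$ for $\ell=0,1,2,3$; else $R$\\\hline
2 & three Jacobi, $p_1+p_2+p_3$ even, $|k|=3$ & $0$\\\hline
3 & linked, $\ell=0$ & $\Delta R$\\\hline
4 & linked, $\ell=1$ & $(\delta_2-\delta_3)R$ if $|h|<|p_1|$; else $R$\\\hline
5 & dihedral, $\ell=0$ & $0$\\\hline
6 & tetrahedral, $\ell=0$ & $(\delta_2+\delta_3)\Delta R$\\\hline
7 & any other triple with $\ell=0$ & $\Delta\m$\\\hline
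8 & any other triple with $\ell\geq1$ & $\Delta R$\\\hline
\end{tabular}
\caption{The second order table.}\label{tab:main}
\end{table}

By Proposition~\ref{prop:J}, we have to show that the table gives $v(O(N))$. This takes the rest of the section.

\subsection{The constituents of $N_0$}

Fix a Levi subgroup of $G$ containing $\rho$. It preserves the lines $\C S_i$ and $\C P_i$ in the Jacobi factors. So it splits $N_0$ into \emph{layers}, indexed by a choice of $S$ or $P$ in each Jacobi factor. Let $j$ be the number of letters $P$ chosen. Lemma~\ref{lem:mono} describes the layers.
\begin{itemize}
\item With three Jacobi factors, they are the characters $[(-1)^{p_1+p_2+p_3+j+1},j-2]$.
\item With two, they are twists of $W_3$ on which $\rho$ has the eigenvalues $\zeta^{j-2},\zeta^{j-1}$.
\item With one, there are two layers of dimension four. They are irreducible if $\|\tau_2\|\neq\|\tau_3\|$. Otherwise they are $[-\kappa,-1]\otimes\End W$ for $j=0$ and $[\kappa,0]\otimes\End W$ for $j=1$. Here $\kappa=+$ iff the triple is linked.
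\item With none, a trivial constituent can only occur in case 4 of Lemma~\ref{lem:res}.
\end{itemize}
In this last case, $N_0$ is a twist of $W\oplus(W\otimes\sll(W'))$, where $W'$ belongs to the repeated class. The orders of $\rho\iota$ on $\sll(W)$ and on $\sll(W')$ are coprime. So $\rho\iota$ acts trivially on any common constituent of $\sll(W)$ and $\sll(W')^{\otimes2}$. As $k$ is odd, such a constituent would be trivial, which is impossible. Hence $W\otimes\sll(W')$ is irreducible of dimension six. The other summand has $\rho$-eigenvalues $\zeta^{-1},1$, so it is not active.

Call a triple \emph{regular} if it is not in lines 1, 3 or 4. For a regular triple, $N_0$ has no trivial constituent. By \eqref{eq:dim} it has exactly one active constituent $L$. This occurs once, in the layer $j=0$, and $\dim Z(L)=1$.

Whenever $(N_0)_\cM=0$, the map $\pi$ is onto. Theorem~\ref{th:det}, applied at $\tau+\delta$, then gives
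\begin{equation}\label{eq:free}
Z(N)=R\xi_0\simeq R,\qquad v(\xi_0)=\text{unit}\cdot\Delta .
\end{equation}
If moreover $O(N_0)\neq0$, then $O(N)=Z(N)$ by Lemma~\ref{lem:ab}(2), and so $\cJ=\Delta R$. When we apply Lemma~\ref{lem:ab} to $N_0$, we can discard the summands $\g_\tau$ of $\g$, since they act trivially on it.

\subsection{Regular triples with a negative eigenvalue}

Here $\g_-$ maps a layer with $j=1$ onto the layer $j=0$. So $L$ is a constituent of $\g N_0$. With three Jacobi factors, $L=[-,-2]$, and otherwise $\dim L\geq2$. Thus $L$ is different from $\g_\pm^*=[-,\mp1]$, except in line 2. The other constituents are not active, so they too are different from $\g_\pm^*$. Outside line 2, Lemma~\ref{lem:ab}(3) therefore gives $O(N_0)\neq0$. This proves line 8.

In line 2, $L=[-,1]$ is the character of $dt$. Each negative factor is a twist of $\langle1,t\rangle$, the solution space for $\lambda=0$. Replace each positive factor by its one-dimensional quotient, and symmetrise the negative ones. This maps $N$ onto $\langle dt,t\,dt,\dots,t^\ell dt\rangle$, and induces an isomorphism on $Z$. The polynomials in $t$ of degree at most $\ell+1$ form an extension of this module. Its class is Abelian, and it is non-zero because $t$ is transcendental. Since $\dim Z(N)=1$, we get $O(N)=0$.

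\subsection{Regular triples with no negative eigenvalue}

Replace each positive factor by its one-dimensional quotient. This gives a quotient $N'$ of $N$, which is a twist of the tensor product of the finite $\cW_i$. The kernel has no active constituent, so $Z$ and $O$ do not change. Put $Z=Z(N')$ and $N_0'=N'/\m N'$. Only the summands $\g_{\tau_i}$ act on $N'$, so we discard $\g_+$. We have $\g N'\subset\m N'$, and $Z(\m^aN')=\m^aZ$ by exactness. We claim that
\begin{equation}\label{eq:mZ}
Z(\g N')=\m Z .
\end{equation}

By Nakayama's lemma, it suffices to show that the image of $\g N'$ in $\m N'/\m^2N'=\bigoplus_i\delta_iN_0'$ contains each $\delta_iL$. Let $I$ be the set of indices in the class of $i$. Apply $X_-\in\g_{\tau_i}$ to the tensors which have $P$ in the factor $i$ and $S$ in the other factors of $I$. This shows that the image contains $\delta_iC$, where $C\subset N'_0$ is generated by the tensors with $S$ in all the factors of $I$.

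If $|I|=1$, then $C=N_0'$. Let $|I|\geq2$. In the polyhedral case, the orbit of the line $\C S$ has at least four elements, so $S^{\otimes|I|}$ generates the symmetric power. In the dihedral case it generates $\langle S^{\otimes|I|},P^{\otimes|I|}\rangle$. With three finite factors, $N_0'/C$ is therefore a sum of irreducible two-dimensional modules with $\rho$-eigenvalues $\zeta^{-1},1$. With two finite factors, the class is polyhedral because the triple is not linked, and $N_0'/C=[+,-1]$. None of these modules is active. Hence $L\subset C$, which proves \eqref{eq:mZ}.

If $L$ is not isomorphic to one of the $\g_{\tau_i}$, then Lemma~\ref{lem:ab} gives $O(N')=\m Z$, and so $\cJ=\Delta\m$. If it is, then $\rho\iota$ has a fixed vector in $L$, and there is a resonance. In case 4 of Lemma~\ref{lem:res} we have $\dim L=6$. So the triple is dihedral or tetrahedral. This proves line 7.

In these two remaining cases, $L$ is indeed isomorphic to $\g=\g_\tau$. For a dihedral triple, both modules have $\rho$-eigenvalues $\zeta^{\pm1}$, with eigenlines exchanged by $\iota$. For a tetrahedral triple, $L=[+,-1]\otimes\sll(W)$, and both are the three-dimensional irreducible module of $A_4$. Thus $H^1(\cM,N_0'^*)$ is spanned by the class of a non-zero equivariant map $b:\g\to N_0'^*$.

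A class $c$ of $N'/\m^2N'$ restricts on $\delta_iN_0'$ to $a_ib$. Up to a common factor, $a_i=c(\delta_i\xi_0)$. Consider two elements of the identity component which lie over $X,Y\in\g$. Their commutator acts on the extension by the linear form $\sum_ia_i\beta_i(X,Y,\cdot)$, where
\[
\beta_i(X,Y,\xi)=b(X)(Y^{(i)}\xi)-b(Y)(X^{(i)}\xi),
\]
and the superscript denotes the action on the factor $i$. So $c$ is Abelian iff $\sum_ia_i\beta_i=0$. Each $\beta_i$ is an invariant linear form on $\bigwedge^2\g\otimes N_0'$.

\paragraph{Dihedral triples.} Here $\bigwedge^2\g$ is a line and $N_0'$ is irreducible of dimension two. So $\beta_3=0$. Since $\m^2=0$, every class is Abelian. This is line 5.

\paragraph{Tetrahedral triples.} Here $N_0'$ is a twist of $W\otimes W$. The modules $\g$ and $\bigwedge^2\g$ are irreducible of dimension three, so $b(X)$ and $\beta_2(X,Y,\cdot)$ both vanish on the line $\bigwedge^2W$. They are therefore symmetric bilinear forms on $W$, and it follows that $\beta_3=\beta_2$.

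Suppose that $\beta_2=0$. For fixed $u$, the linear forms $b'(X)=b(X)(\cdot\otimes u)$ satisfy $b'(X)Y=b'(Y)X$. With $X_0=[X_+,X_-]$, this gives $b'(X_\pm)=b'(X_0)X_\pm X_0$. Then $b'(X_+)X_-=b'(X_-)X_+$ reads $b'(X_0)(X_+X_-+X_-X_+)=0$. So $b'=0$ for every $u$, a contradiction.

Hence $c$ is Abelian iff $a_2+a_3=0$. So $O(N')$ is spanned by $(\delta_2+\delta_3)\xi_0$ modulo $\m^2Z$. Being an $R$-module, it equals $(\delta_2+\delta_3)Z$. This is line 6.

\subsection{Linked triples}

The layers are $[-,-1]\otimes\End W$ for $j=0$ and $\End W$ for $j=1$.

If $p_1\geq1$, then $\g N_0=\End W$, and $(N_0)_\cM=0$. The active submodule $\g_\tau\subset\End W$ is different from $\g_+^*$. So $O(N_0)\neq0$, and $\cJ=\Delta R$. This is line 3.

Let $p_1\leq0$. The tensors with first factor $S_1$ form a submodule $N_S\subset\g N$, which has no trivial constituent. By \eqref{eq:dim}, its only active constituent is $[-,-1]$, and $Z(N_S)$ is free of rank one, with generator $\xi_1$ say. Now $[-,-1]$ is not a constituent of $\g^*=[-,1]\oplus\g_\tau$. So $\xi_1\in O(N)$. By Lemma~\ref{lem:res}, $|\Sigma|=1$ if $|h|>|p_1|$, and $|\Sigma|=2$ if $|h|<|p_1|$. Equality is excluded by parity.

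Assume that $|\Sigma|=1$. By Corollary~\ref{cor:ker}, the kernel of $v$ on $Z(N_0)$ is spanned by $\partial Q_\sigma$, where $\sigma_1=+$. The first factor of $Q_\sigma$ grows like $s^{p_1-2\mu}$, so it is not a multiple of the polynomial $S_1$. The image of $Q_\sigma$ in the quotient $\End W$ is then a non-zero pure tensor, which is not invariant. So $\partial Q_\sigma$ has a non-zero image in $Z(\End W)$, whereas $\xi_1$ has image zero. Hence $v(\xi_1)$ is a unit, and $\cJ=R$.

Assume that $|\Sigma|=2$. Keep $\tau_1$ fixed and work over the ring $\C\{\delta_2,\delta_3\}$ of holomorphic germs. Put $\eta=\delta_2-\delta_3$. We have three facts:
\begin{itemize}
\item $\pi$ has rank two at the origin, since $\dim(N_0)_\cM=1$;
\item $(\pi,v)$ has rank two along the line $\eta=0$, by Corollary~\ref{cor:ker};
\item $\cD=\text{unit}\cdot\eta^2$, by Theorem~\ref{th:det}.
\end{itemize}
Change bases in the source and target of $\pi$, and add to $v$ a combination of the rows of $\pi$. The first two facts bring the matrix $(\pi,v)$ to the block form $\operatorname{diag}(1,1,\eta B')$, with $B'$ of size two. By the third, $B'$ is invertible. So we may take the matrix to be $\operatorname{diag}(1,1,\eta,\eta)$. It follows that $v(Z(N))\subset\eta R$.

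The module $N_S$ is defined over the germs and has no coinvariants, so $\xi_1$ lifts to a germ. This germ lies in $\ker\pi$ and does not vanish at the origin. It is therefore a unit multiple of the fourth basis vector. Thus $v(\xi_1)=\text{unit}\cdot\eta$, and $\cJ=\eta R$. This is line 4.

\subsection{Three Jacobi eigenvalues with odd sum}

Here $R=\C$, and the layers are $[+,-2]$, $[-,-1]$, $[+,0]$, $[-,1]$ for $j=0,1,2,3$. The three trivial layers span a space $N_2$. The invariants $N^\cM$ are the vectors of $N_2$ killed by $\g$, and $N_\cM=N_2/(N_2\cap\g N)$. The action of $\g_\pm$ in Lemma~\ref{lem:mono}(1) gives
\[
\dim N^\cM=2,1,1,0,\qquad\dim N_\cM=0,1,1,2\qquad\text{for }\ell=0,1,2,3 .
\]
By \eqref{eq:dim}, $\dim Z(N)=1+\dim N_\cM=3-\dim N^\cM$. The space $N^{\rho\iota}$ has dimension three. Hence $Z(N)=\partial(N^{\rho\iota})$.

Every Abelian class vanishes on these cycles. Indeed, $\rho\iota$ has finite order in $G$, so it fixes the lifts of $N^{\rho\iota}$ in any extension which is a $G$-module. Also, $N/\g N$ is a sum of the above characters, and among them only the trivial one is fixed by $\rho\iota$. So $\partial(N^{\rho\iota})$ maps to zero in $Z(N/\g N)$.

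Therefore $O(N)=Z(N)$. By Corollary~\ref{cor:ker}, $\cJ=0$ iff $|\Sigma|=\dim Z(N)$, which is $1,2,2,3$ for $\ell=0,1,2,3$. This is line 1, and Theorem~\ref{th:main} is proved.\qed

\section{Effective test for $\VE_2$}

\subsection{Diagonalisable Hessians}

If $A$ is diagonalisable, $\m$ acts as zero on the eigenspaces. A triple then imposes $T=0$ if $\cJ=R$, and imposes nothing otherwise. In the second case we call it \emph{allowed}. Substituting Lemma~\ref{lem:res} into Table~\ref{tab:main} gives the following.

\begin{corollary}\label{cor:diag}
Let $|k|\geq3$, and let $V''(d)$ be diagonalisable with eigenvalues in Table~\ref{tab:MR}. Then $\VE_2$ is virtually Abelian iff $V'''(d)$ vanishes on every triple of eigenspaces which is not allowed by Table~\ref{tab:diag}.
\end{corollary}

\begin{table}[ht]\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|p{9.3cm}|}\hline
Triple & Allowed iff\\\hline
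three Jacobi, $\sum p_i$ even & all $p_i\geq1$; or $|k|=3$; or $k=4$ and $\sum p_i\geq2$; or $k=-4$ and $\sum p_i\geq4$\\\hline
$(+,+,+)$, $\sum p_i$ odd & $p_i>p_j+p_l$ for some $i$\\\hline
$(+,+,-)$, $\sum p_i$ odd & $|p_1-p_2|<|p_3|$\\\hline
$(+,-,-)$, $\sum p_i$ odd & $|p_2-p_3|>p_1$\\\hline
$(-,-,-)$, $\sum p_i$ odd & $|p_i|<|p_j|+|p_l|$ for all $i$\\\hline
$(+,+,\f)$ and $(\f,\f,\f)$ & always\\\hline
$(\pm,-,\f)$ & $|k|=3$ and one of $p_1+p_2-\frac12+\frac3k\pm\tau_3$ is a positive even integer\\\hline
$(+,\f,\f)$ & not linked; or linked with $|h|>p_1$\\\hline
$(-,\f,\f)$ & linked with $|h|<|p_1|$; or tetrahedral with $p_1+\frac2k+\tau_2+\tau_3>0$\\\hline
\end{tabular}
\caption{The allowed triples. Here $\{i,j,l\}=\{1,2,3\}$.}\label{tab:diag}
\end{table}

The sporadic entries reflect actual identities. For example, if $k=4$, then $a=\varphi^3$ satisfies $\ddot a+6\varphi^2a=3\varphi$. So $\varphi x\,dt$ is exact for every solution $x$ with $p=2$. This accounts for the allowed triple $(2,0,0)$.

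\begin{corollary}
Take two degrees of freedom, $|k|\geq3$ and $d\cdot d\neq0$. Let $w\neq0$ be orthogonal to $d$, and assume that its eigenvalue $\lambda$ is in Table~\ref{tab:MR}. Then $\VE_2$ fails to be virtually Abelian iff $V'''(d)(w,w,w)\neq0$ and $\lambda=p+\frac k2p(p-1)$ with $p\in\Z$, where either $p$ is odd and positive, or $p$ is even, $p\leq0$ and $|k|\geq4$.
\end{corollary}

\begin{proof}
Euler's identity gives $Ad=(k-1)d$, which is $p=-1$, and $T(d,x,y)=(k-2)\,x\cdot Ay$. So $T(d,d,w)=0$. The triple of $(d,d,d)$ is allowed. So is that of $(d,w,w)$, unless $\lambda=0$, and then $T(d,w,w)=0$. Only the triple of $(w,w,w)$ remains, and we read it in Table~\ref{tab:diag}.
\end{proof}

\subsection{Comparison with the experiments of Duval and Maciejewski}

Section 6.4 of \cite{DM} reports experiments for $|k|\geq5$ and triples $(p_\gamma,p_\alpha,p_\alpha)$. They are sorted into sixteen cases, by the signs and parities of $p_\gamma$ and $p_\alpha$. Table~\ref{tab:diag} agrees with the conclusions drawn there, except in the cases labelled $E$ and $E'$. In these, $p_\gamma$ is odd and negative, and $p_\alpha\geq1$. An obstruction is reported there, but by our table there is none.

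This can be seen independently on the integrable potential $V=(q\cdot q)^{k/2}/k$ in the plane. It has $p_\gamma=-1$ and $p_\alpha=1$, and $T(d,w,w)=k-2\neq0$ for a unit vector $w$ orthogonal to $d$.

\section{Considerations about the degree $k=1$}

For $k=1$, the eigenvalues permitted by \cite{MR} are $\lambda=n(n+1)/2$ with $n\geq0$ an integer, so that $\tau=n+\frac12$. Logarithms now appear at $z=0$, and we use instead the residue method of Combot \cite{C}. Together with \cite{C} and Corollary~\ref{cor:diag}, the next result settles the diagonalisable case for every integer $k\neq0,\pm2$.

\begin{theorem}
Let $k=1$, and let $V''(d)$ be diagonalisable with eigenvalues of the above form. Then $\VE_2$ is virtually Abelian iff $V'''(d)$ vanishes on all triples of eigenspaces except possibly those for which
\begin{enumerate}
\item $n_1+n_2+n_3$ is even and $n_i\leq n_j+n_l$ for all $i$; or
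\item $n_1+n_2+n_3$ is odd, all $n_i\geq1$, and $n_i>n_j+n_l$ for some $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\tau\notin\Z$, let $q_\tau=s^{\tau-\mu}(1+O(s^{-2}))$ solve \eqref{eq:geg}. If $\tau_1+\tau_2+\tau_3=\nu+2m$ with $m\geq0$ an integer, the coefficient of $s^{-1}$ in $(s^2-1)^{-2\e}q_{\tau_1}q_{\tau_2}q_{\tau_3}$ is
\begin{equation}\label{eq:doug}
\frac{(\nu)_m}{4^m\,m!}\prod_{i=1}^3\frac{(\nu-\tau_i)_m}{(1-\tau_i)_m}.
\end{equation}
This is a form of Dougall's linearisation formula \cite{D}. For $|k|\geq3$ and general $\tau_1,\tau_2$, it follows by induction on $m$ from Lemma~\ref{lem:shift}, applied to the cycle $\partial Q_{+++}$, and from $q_\tau^+=2\tau q_{\tau+1}$. Both sides are rational in $(\e,\tau_1,\tau_2)$, so it also holds for $\e=1$.

Now let $k=1$, so that $\nu=\frac32$, and let $Q_\sigma=\omega\otimes q_{\sigma_1\tau_1}\otimes q_{\sigma_2\tau_2}\otimes q_{\sigma_3\tau_3}$. By \eqref{eq:doug}, $Q_\sigma$ has a non-zero residue at $s=\infty$ iff
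\begin{equation}\label{eq:crit}
\sigma\cdot\tau=\tfrac32+2m\text{ for an integer }m\geq0,\quad\text{and}\quad m<n_i\text{ whenever }\sigma_i=+\text{ and }n_i\geq1 .
\end{equation}
For $n=0$ we have $q_\tau=s$ and $q_{-\tau}=1$. For $n\geq1$, the solutions are $1-s^2$ times the derivatives of the Legendre functions of degree $n$. So $q_\tau$ is a polynomial, and $q_{-\tau}$ is a polynomial plus a non-zero multiple of $q_\tau\log\frac{s+1}{s-1}$.

The monodromy in the $s$-plane is unipotent, and it is generated by the loops around $1$ and $\infty$. The second loop fixes $N$, and adds to each primitive a multiple of its residue. The first acts on $N$ as $\exp X$, where $X$ is a sum of non-zero maps $q_{-\tau_i}\mapsto q_{\tau_i}\mapsto0$, one for each $n_i\geq1$. So the triple is allowed iff the residue vanishes on $XN$. We may assume $n_1\geq n_2\geq n_3$, and we apply \eqref{eq:crit}.

If $n_3\geq1$, then $XN$ is spanned by $Q_{+++}$, the three $Q_\sigma$ with one minus sign, and one combination, with non-zero coefficients, of the three with two minus signs. The first has no residue. The next three have one iff $\sum n_i$ is odd and $n_1<n_2+n_3$. Among the last three, only $Q_{+--}$ can have one, and it does iff $\sum n_i$ is even and $n_1>n_2+n_3$.

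If $n_2>n_3=0$, then $XN$ is spanned by $Q_{++\pm}$, which have no residue, and by combinations of $Q_{+-\pm}$ and $Q_{-+\pm}$ with non-zero coefficients. A residue appears iff $n_1>n_2$.

If $n_1>n_2=n_3=0$, then $XN$ contains $Q_{+++}$ and $Q_{++-}$, and one of them has a residue. If all $n_i$ are zero, then $X=0$. These cases together give the statement.
\end{proof}

\end{document}
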